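# Identifying Time-Varying Impulse Responses via Stochastic Volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that latent stochastic volatility identifies structural shocks even when all coefficients of a structural vector autoregression change randomly in every period. The coefficients may follow any bounded, stable and uniformly mixing process that is independent of the shocks. No exclusion restrictions, instruments, finite set of regimes or separation of time scales are required. For every positive persistence of volatility, the data determine the law of each shock's impact effects. Outside a countable set of persistence values, they determine the distribution of each shock's entire impulse response and the law of the economy under every counterfactual volatility path. They then also reveal which exclusion restrictions a policy rule satisfies with positive probability. Counterexamples show that both conditions on persistence are needed.

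*Keywords:* Structural VARs, Time-Varying Parameters, Identification via Heteroskedasticity, Stochastic Volatility, Random Coefficients

*JEL classification:* C14, C32, E52

## 1 Introduction

Central banks revise their rules, the transmission of policy changes, and so does the size of the shocks that hit the economy. Telling these changes apart is a long-standing aim of empirical work on monetary policy (Primiceri, 2005; Sims and Zha, 2006). Identification via heteroskedasticity is attractive for this purpose because it needs no exclusion restrictions. However, it rests on the premise that variances move while coefficients do not. Camehl and Woźniak (2023) weaken this premise. Their structural matrix switches between a few persistent regimes, and volatility moves faster than the regimes do. A basic question remains open. If coefficients and volatilities are both latent, and both change all the time, do the data still reveal the effects of structural shocks?

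We show that they do. We study a structural vector autoregression (SVAR) with log-normal stochastic volatility (SV) in which the structural matrix, the autoregressive matrices and the intercept follow a stationary process of unknown law. This process may have two regimes or a continuum of them. It may drift slowly or be redrawn in every period. The analysis also covers non-invertible moving averages and more shocks than variables.

Our main theorem has two parts. First, the data identify the number of heteroskedastic shocks, their volatility parameters, and the law of each shock's time-varying impact effects. With constant autoregressive matrices, this gives the law of the impulse responses at all horizons. Second, if the persistence parameters of the volatilities avoid a countable set, the data identify the law of the economy under every counterfactual path of the volatilities. This is all the information they contain. It includes the distribution of each shock's entire impulse response when every coefficient varies, and the set of exclusion patterns that each structural equation visits.

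The argument finds an instrument within the data. An extremely large observation in the distant future is almost certainly caused by a single shock, the one whose volatility is most dispersed. Because volatility is persistent, such an observation raises that shock's expected volatility today. It carries no information about today's coefficients. The moments of the data respond analytically to this variation, so we can extrapolate it, fix the volatility of that shock at any level, and move on to the next shock.

We also locate the limits of the method. Without persistence, identification fails, although the shocks remain heteroskedastic. The countable exceptional set, which consists of the algebraic numbers, cannot be reduced. With three or more variables, even the mean coefficients of a structural equation need not be identified.

The identification theorems that we know of keep the structural matrix fixed, at least within given subsamples. Those of Sentana and Fiorentini (2001), Rigobon (2003), Lewis (2021), Bertsche and Braun (2022) and Lütkepohl et al. (2024) concern a constant matrix; Milunovich (2026) gives a unified account. Bacchiocchi and Fanelli (2015) allow changes at known dates under additional restrictions. The corollary on identification in Camehl and Woźniak (2023, 2025) takes the regime allocation and the conditional variances as given. Bognanni (2018) and Arias et al. (2024) build time-varying SVARs that are invariant to rotations and identify them through economic restrictions. Kolesár and Plagborg-Møller (2025) show that heteroskedasticity says little about causal effects in general nonlinear models. Our model is linear given its coefficients, and the effects are otherwise freely heterogeneous over time. The closest results for random coefficients are those of Beran and Hall (1992), whose moment approach we share, and Masten (2018), who identifies marginal coefficient distributions in simultaneous equations. Both need observed exogenous variation, which we do not have.

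Section 2 sets out the model, and Section 3 proves the main theorem. Section 4 draws its consequences for policy analysis, and Section 5 gives the counterexamples.

## 2 Time-varying SVARs with stochastic volatility

This section states the model and its assumptions, and defines the counterfactuals that summarize what the data identify. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_k$ for the $L^k$ norm.

### 2.1 Model specification

Our leading case is the $N$-variate SVAR

$$
y_t=a_t+\sum_{l=1}^pA_{l.t}\,y_{t-l}+B_t^{-1}u_t,\qquad t\in\mathbb Z. \tag{1}
$$

We work with the more general moving average form

$$
y_t=\mu_t+\sum_{n=1}^{J}\sum_{s\le t}\theta_n(t,s)\,u_{n.s},\qquad u_{n.s}=\sigma_{n.s}z_{n.s},\qquad \sigma_{n.s}=\exp(\omega_nh_{n.s}). \tag{2}
$$

The random vector $\theta_n(t,s)\in\mathbb R^N$ is the response at date $t$ to shock $n$ at date $s$, and we set it to zero for $t<s$. The coefficients at date $t$ are collected in $\vartheta_t=(\mu_t,\theta_n(t,t-r):n\le J,\ r\ge0)$. Only $y$ is observed.

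**Assumption 1 (shocks).** The $z_{n.t}$ are independent standard normal variables. Each $h_n$ is a stationary Gaussian first-order autoregression with mean zero, variance one and autocorrelation $\rho_n\in(0,1)$. The processes $z,h_1,\dots,h_J$ and $\vartheta$ are mutually independent. For some $K\le J$, we have $\omega_1>\dots>\omega_K>0$, and $\omega_n=0$ for $n>K$.

**Assumption 2 (coefficients).** The process $\vartheta$ is strictly stationary. For some $L<\infty$ and $q<1$, we have $|\mu_t|\le L$ and $|\theta_n(t,t-r)|\le Lq^r$. For $n\le K$, $\theta_n(t,t)\ne0$ almost surely.

**Assumption 3 (mixing).** For all $n\le K$, all $r\ge0$, and every bounded function $G$ of $(\vartheta_t)_{t\le0}$,

$$
\big\|\,E\big[G\ \big|\ |\theta_n(l,l-r)|\big]-EG\,\big\|_\infty\to0\qquad\text{as }l\to\infty .
$$

Assumption 1 is the usual SV specification with distinct volatilities of log-volatility, and their order labels the shocks. The nonzero impact in Assumption 2 fixes the date of a shock. A *structure* consists of $J$, $K$, the pairs $(\omega_n,\rho_n)$ and the law of $\vartheta$. All of these are unknown.

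Model (1) satisfies Assumption 2 if $(a_t,A_{l.t},B_t^{-1})$ is stationary and bounded, and the products of its companion matrices decay at a uniform geometric rate. It satisfies Assumption 3 if this coefficient process is $\phi$-mixing in reverse time. Examples are independent draws, irreducible aperiodic finite Markov chains, and Markov chains whose transition density relative to the stationary law is bounded away from zero. The last class includes Gaussian random walks reflected in a box. No mixing rate is imposed, so the coefficients may be more or less persistent than the volatilities.

### 2.2 Counterfactual volatility paths

For a bounded deterministic array $\lambda=(\lambda_{n.s}:n\le K,\ s\in\mathbb Z)$, let $y^\lambda$ be the process (2) with $\sigma_{n.s}$ replaced by $\lambda_{n.s}$ for all $n\le K$. Setting $\lambda_{n.s}=0$ removes shock $n$ at date $s$, and a very large value isolates it.

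The signs of the shocks are not identified. The prefix $\pm$ therefore denotes multiplication by an independent random sign, drawn once for each shock and date.

## 3 Identification via heteroskedasticity

We first state the main theorem. We then show how the data move the volatility of one shock, and apply this step to each shock in turn.

### 3.1 Main result

**Theorem 1.** *Let two structures satisfy Assumptions 1–3 and imply the same law of $y$. Mark the second by a tilde.*

*(a) Then $K=\tilde K$. For each $n\le K$, we have $(\omega_n,\rho_n)=(\tilde\omega_n,\tilde\rho_n)$, and the impact process $(\pm\theta_n(t,t))_{t\in\mathbb Z}$ has the same law in both structures.*

*(b) If $\rho_1,\dots,\rho_K$ are transcendental, then $y^\lambda$ has the same law in both structures for every bounded $\lambda$. In particular, so does the entire impulse response $\pm(\theta_n(s+r,s))_{r\ge0}$ to each shock $n\le K$.*

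*Conversely, two structures that share $K$, the pairs $(\omega_n,\rho_n)_{n\le K}$, and the laws of all $y^\lambda$ imply the same law of $y$.*

All but countably many values of $\rho_n$ are transcendental, so the condition in (b) has probability one under any continuous prior. Under this condition, the theorem characterizes observational equivalence exactly.

### 3.2 Moving the volatility of one shock

Fix $j\le K$ and bounded paths $\lambda_1,\dots,\lambda_{j-1}$. Let $x$ be the process (2) with the first $j-1$ volatilities replaced by these paths. Write

$$
\omega=\omega_j,\qquad \rho=\rho_j,\qquad \xi(t,s)=\theta_j(t,s)z_{j.s}.
$$

Let $f$ be a monomial of degree $d$ in the coordinates of $x_t$, $t\le0$. If we also replace $\sigma_j$ by a bounded path $\lambda_j$, the expectation of $f$ becomes

$$
\sum_\alpha m_f(\alpha)\prod_{s}\lambda_{j.s}^{\alpha_s}. \tag{3}
$$

The sum is over vectors $\alpha=(\alpha_s)_{s\le0}$ of non-negative integers with total at most $d$. The entry $\alpha_s$ counts the factors of $f$ that come from shock $j$ at date $s$. By Assumption 2, $\sum_\alpha|m_f(\alpha)|<\infty$. Define

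$$
e(\alpha)=\sum_s\alpha_s\rho^{-s}\in[0,d],\qquad
\Gamma(\alpha)=\exp\Big(\tfrac{\omega^2}{2}\sum_{s,s'}\alpha_s\alpha_{s'}\rho^{|s-s'|}\Big).
$$

Let $\nu_f$ be the finite signed measure that places mass $m_f(\alpha)\Gamma(\alpha)$ at $e(\alpha)$ for each $\alpha$, and let $\Phi_f(a)=\int e^{av}\,\nu_f(dv)$. The function $\Phi_f$ is entire. It equals the expectation of $f$ after $a\rho^{-s}$ is added to $\log\sigma_{j.s}$ at every date $s$. Finally, let

$$
w_r(k)=\frac{E|\theta_j(r,0)|^k}{\sum_{r'\ge0}E|\theta_j(r',0)|^k},\qquad r\ge0 .
$$

**Lemma 1.** *Every sequence of even integers $k\to\infty$ has a subsequence along which $w(k)$ converges to a probability vector $w$ with finite support. Along such a subsequence, let $l=l(k)\to\infty$ satisfy $k\omega^2\rho^{l}\to a\in[0,\infty)$. Then*

$$
k^{-2}\log E|x_l|^k\to\frac{\omega^2}{2}
\qquad\text{and}\qquad
\frac{E[f\,|x_l|^k]}{E|x_l|^k}\to\sum_rw_r\,\Phi_f(a\rho^{-r}).
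$$

The proof is in the Appendix. The left-hand sides depend only on the moments of $x$, while the second limit describes an economy with shifted volatility. The weight $w_r$ is the probability that the extreme observation was caused by a shock $r$ periods earlier.

The lemma combines three classical ideas: identification at infinity (Chamberlain, 1986), the dominance of one term in large sums of log-normal variables (Asmussen and Rojas-Nandayapa, 2008), and the fact that exponential weighting shifts the mean of a Gaussian vector.

### 3.3 Proof of Theorem 1

We use two standard facts. A finite measure on a Euclidean space with an exponential moment is determined by its moments. A finite signed measure on a compact interval is determined by its Laplace transform.

The proof is by induction on the following statement.

> $H_j$: Both structures have at least $j-1$ heteroskedastic shocks, their pairs $(\omega_n,\rho_n)$ agree for $n<j$, and $x$ and $\tilde x$ have the same moments for all admissible $\lambda_1,\dots,\lambda_{j-1}$.

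For part (a), only zero paths are admissible. For part (b), all bounded paths are. Both classes are invariant under time shifts, so it suffices to compare monomials dated $t\le0$. Statement $H_1$ holds by hypothesis. Assume $H_j$, and suppose that at least one structure has a $j$th heteroskedastic shock.

*Step 1: the volatility of log-volatility.* In a structure without a $j$th heteroskedastic shock, $\|x_t\|_k=O(\sqrt k)$ uniformly in $t$. Lemma 1 with $l=k$ therefore shows that both structures have such a shock, and that $\omega_j=\tilde\omega_j$.

*Step 2: persistence.* Take a subsequence along which $w(k)\to w$ and $\tilde w(k)\to\tilde w$. By symmetry, we may assume in this step that $\rho\ge\tilde\rho$. Choose $l(k)$ with $k\omega^2\rho^{l(k)}\in(\rho,1]$. Along a further subsequence, this quantity tends to some $a_0>0$. Lemma 1 with $l=l(k)+i$ gives

$$
\sum_rw_r\Phi_f(a\rho^{-r})=
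\begin{cases}
\sum_r\tilde w_r\tilde\Phi_f(a\rho^{-r})&\text{if }\tilde\rho=\rho,\\[2pt]
\tilde\Phi_f(0)&\text{if }\tilde\rho<\rho,
\end{cases} \tag{4}
$$

at the points $a=a_0\rho^i$, $i\ge0$. These points accumulate at zero and both sides are entire, so (4) holds for all $a$.

The left-hand side of (4) is the Laplace transform of $\pi_f=\sum_rw_r\nu_f^{(r)}$, where $\nu_f^{(r)}$ is the image of $\nu_f$ under $v\mapsto\rho^{-r}v$. Suppose that $f$ has degree $d\ge1$, with $d_t$ factors dated $t$, and write $\mathbf d=(d_t)$. A factor dated $t$ contributes at most $\rho^{-t}$ to $e(\alpha)$. Equality holds only if the factor comes from shock $j$ at date $t$. Hence, whenever $w_r=0$ for all $r>R$,

$$
\pi_f\big(\{\rho^{-R}e(\mathbf d)\}\big)=w_R\,\Gamma(\mathbf d)\,Ef\big((\xi(t,t))_t\big). \tag{5}
$$

Let $R$ be the largest index with $w_R>0$. For $f$ equal to the square of a suitable coordinate of $x_0$, the mass (5) is positive. The left-hand side of (4) is then not constant in $a$. Thus $\tilde\rho=\rho$, and

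$$
\pi_f=\tilde\pi_f\qquad\text{for every }f. \tag{6}
$$

*Step 3: part (a).* The mass of $\pi_f$ at zero is $m_f(0)$. By (3), this is the expectation of $f$ when $\lambda_j=0$. Hence (6) yields $H_{j+1}$.

Now let $R$ be the largest index with $w_R+\tilde w_R>0$. Fix a finite set of dates $t\le0$, and let $Q$ and $\tilde Q$ be the laws of $(\xi(t,t))$ and $(\tilde\xi(t,t))$ on these dates. By (5) and (6), the measures $w_RQ$ and $\tilde w_R\tilde Q$ have the same moments of every positive degree. After multiplication by the squared norm they have the same moments of all degrees, so they coincide away from the origin. Neither charges the origin, by Assumption 2. Therefore $w_R=\tilde w_R>0$ and $Q=\tilde Q$.

If all $d_t$ are even, a moment of $(\xi(t,t))$ is a known positive multiple of the corresponding moment of $(\pm\theta_j(t,t))$. All other moments of the latter process vanish. The process is bounded, so its law is the same in both structures.

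*Step 4: part (b).* Because $\rho$ is transcendental, $e$ is injective on finitely supported integer vectors. Let $R$ bound the supports of $w$ and $\tilde w$, and let $f$ have degree $d\ge1$ and dates in $[-R,0]$. We have $\rho^{-r}e(\alpha)=d$ only if $\alpha$ puts all $d$ factors at date $-r$. Hence

$$
\pi_f(\{d\})=e^{d^2\omega^2/2}\sum_rw_r\,Ef\big((\xi(t,-r))_{-R\le t\le0}\big).
$$

By (6), the mixture with weights $w_r$ of the laws of $(\xi(t,-r))_{-R\le t\le0}$ has the same moments in both structures. It is therefore the same law. Under its $r$th component, the first nonzero entry is almost surely at date $-r$. Thus $w=\tilde w$.

Differentiating (4) $i$ times at $a=0$ now gives, for every $f$,

$$
\Phi_f^{(i)}(0)\sum_rw_r\rho^{-ri}=\tilde\Phi_f^{(i)}(0)\sum_rw_r\rho^{-ri}.
$$

So $\Phi_f=\tilde\Phi_f$ and $\nu_f=\tilde\nu_f$. Injectivity of $e$ gives $m_f(\alpha)=\tilde m_f(\alpha)$ for all $\alpha$. By (3), $H_{j+1}$ holds for all bounded paths.

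*Step 5: conclusion.* The induction ends when neither structure has a further heteroskedastic shock. This gives $K=\tilde K$ and completes (a).

In case (b), $H_{K+1}$ says that $y^\lambda$ and $\tilde y^\lambda$ have the same moments. Since $\|y_t^\lambda\|_k=O(\sqrt k)$, they have the same law. Set one multiplier $\lambda_{n.s}$ to $M$ and all others to zero. As $M\to\infty$, $y^\lambda/M$ tends to $\theta_n(\cdot,s)z_{n.s}$. The moments of even degree of this limit determine the law of $\pm\theta_n(\cdot,s)$, as in Step 3.

For the converse, set $\lambda_{n.s}=\sigma_{n.s}$ for $|s|\le T$ and $\lambda_{n.s}=0$ otherwise. Conditioning on $h$ shows that the resulting process has the same law in both structures. It converges to $y$ in $L^1$ at each date as $T\to\infty$. ∎

## 4 What do the data reveal about monetary policy?

We now apply Theorem 1 to the SVAR (1). We consider impulse responses, time-varying exclusion restrictions and estimation.

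### 4.1 Dynamic responses

When only the structural matrix varies, the exceptional set plays no role for impulse responses.

**Corollary 1.** *Consider stable SVARs (1) with constant $a$ and $A_1,\dots,A_p$, and with stationary, bounded $B_t^{-1}$. Let Assumption 1 hold. Suppose that Assumption 3 holds for the residual process $B_t^{-1}u_t$, which is automatic if the columns of $B_t^{-1}$ have constant length. Then, for all $\rho_n\in(0,1)$, the joint law across dates of the impulse responses to each heteroskedastic shock is identified up to signs.*

*Proof.* The residual is uncorrelated with the past and has a nonsingular covariance matrix. Linear projection therefore identifies $a,A_1,\dots,A_p$ and the law of the residuals. Theorem 1(a), applied to the residuals, identifies the law of the process of the $n$th column of $B_t^{-1}$ up to signs. The responses are known linear functions of this column. ∎

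In particular, under the normalization that impact vectors have unit length, their directions may follow an arbitrary stationary process.

### 4.2 Time-varying exclusion restrictions

Camehl and Woźniak (2023) ask whether the variables in the policy rule change over time. This is a question about the zeros in one row of $B_t$. We denote the $n$th row by $b_{n.t}$.

**Corollary 2.** *Consider SVARs (1) that satisfy Assumptions 1–3, with $K=N$ and bounded $B_t$. Let the true $\rho_n$ be transcendental. Then, for each $n$:*

*(i) the expectation $E[\,|\det B_t|\,g(b_{n.t})]$ is identified for every bounded measurable even function $g$;*

*(ii) the set of exclusion patterns that $b_{n.t}$ satisfies with positive probability is identified;*

*(iii) if the other rows are constant, the law of $\pm b_{n.t}$ is identified, including the probability of each pattern.*

*Proof.* Set $\lambda_{i.0}=M\lambda_i$ with $\lambda_i>0$, and set all other multipliers to zero. Letting $M\to\infty$ in Theorem 1(b) identifies the law of $B_0^{-1}\operatorname{diag}(\lambda_1,\dots,\lambda_N)z_0$. Its density at $v$, multiplied by $(2\pi)^{N/2}\prod_i\lambda_i$, is the continuous function

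$$
E\Big[|\det B_0|\exp\Big(-\tfrac12\sum_i(b_{i.0}v)^2/\lambda_i^2\Big)\Big].
$$

Set $\lambda_n=1$ and send the other $\lambda_i$ to infinity. The Taylor coefficients in $v$ of the limit are the even moments of $b_{n.0}$ under the weight $|\det B_0|$, up to known constants. Since $b_{n.0}$ is bounded, (i) follows. The weight is positive, which gives (ii).

In case (iii), part (i) identifies the other rows up to sign and shows that they are constant up to sign in every equivalent SVAR. Then $|\det B_t|$ is a known, positive and even function of $b_{n.t}$, and we can divide by it. ∎

Whether identification is time-varying is therefore a property of the law of the data. Neither the regime dates, nor their number, nor a list of candidate rules has to be supplied.

### 4.3 Consistent estimation

Give structures the topology of convergence of $(\omega_n,\rho_n)$ and weak convergence of the law of $\vartheta$. Let $\mathcal S$ be a compact set of structures that satisfy Assumptions 1–3 with common $J,K,L,q$ and have ergodic $\vartheta$. Let $P_S$ be the law of $y$ under $S$.

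Choose a convergence-determining sequence of continuous functions $g_i$, each bounded by one and depending on finitely many dates. Let $\bar g_{i.T}$ be the sample average of $g_i$, set to zero if the sample is too short. Let $\hat S_T$ minimize $\sum_i2^{-i}|\bar g_{i.T}-P_Sg_i|$ over $\mathcal S$.

**Corollary 3.** *For every true $S_0\in\mathcal S$, the parameters and laws in Theorem 1(a), evaluated at $\hat S_T$, converge almost surely to their true values. The same holds for those in Theorem 1(b) if the true $\rho_n$ are transcendental. For any prior on $\mathcal S$, the posterior distributions of these objects are consistent under the same conditions at almost every $S_0$ with respect to the prior.*

*Proof.* By uniform geometric decay, $P_S$ and the listed objects are continuous in $S$. The process $y$ is ergodic, because $\vartheta$ is ergodic and $(h,z)$ is mixing and independent of it. Hence $\bar g_{i.T}\to P_{S_0}g_i$ almost surely. Every limit point of $\hat S_T$ thus implies the law $P_{S_0}$, and Theorem 1 applies.

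The same limits make $P_S$ a measurable function of the sample path. By the martingale argument of Doob (1949), its posterior concentrates at $P_{S_0}$ for almost every $S_0$. Compactness and Theorem 1 transfer this to the listed objects. ∎

## 5 Limits of identification

This section shows that both conditions on persistence in Theorem 1 are needed, and that the weight in Corollary 2 cannot be removed in general.

**Proposition 1.**

*(i) If $\rho_1=0$, there are two bivariate SVARs that satisfy all other assumptions and imply the same law of $y$, but have different mean relative impacts of the heteroskedastic shock.*

*(ii) For every algebraic $\rho_1\in(0,1)$, there are two structures with $K=1$ that satisfy Assumptions 1–3 and imply the same law of $y$, but different laws of some $y^\lambda$.*

*(iii) For $N\ge3$, there are two laws of independent and identically distributed $B_t$ that imply the same law of $y$ for every volatility process, but different means of $[B_t]_{12}/[B_t]_{11}$.*

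*Proof.* All three examples use the same device. Let $\chi$ be the characteristic function of the data given the coefficients, evaluated at an argument $\tau$. Suppose that $\Delta$ is a smooth, compactly supported function of a block of coefficients, and that $\int\chi\Delta=0$ for all $\tau$ and all values of the other coefficients. Taking $\tau=0$ gives $\int\Delta=0$.

Let $p_0$ be a uniform density on a bounded neighborhood of the support of $\Delta$. Then $p_0+\epsilon\Delta$ is a density for small $\epsilon$. Replacing $p_0$ by it, one independent block at a time, leaves the law of the data unchanged. We specify $\Delta$ through the functional $g\mapsto\int g\Delta$; integration by parts and a change of variables recover the function. Throughout, $\psi$ is a smooth, non-negative, nonzero function with small support.

(i) Let $y_t=c_1e^{\omega h_t}z_{1.t}+c_2z_{2.t}$, where $C=(c_1,c_2)$ is drawn independently at each date. Since $\rho_1=0$, the observations are independent, and

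$$
\chi(c_1,c_2)=E\exp\big(-\tfrac12e^{2\omega h}(\tau'c_1)^2-\tfrac12(\tau'c_2)^2\big).
$$

Let $X=c_2'\partial_{c_1}$, $Y=c_1'\partial_{c_2}$ and $\gamma=e^{2\omega^2}$. Weighting by $e^{2\omega h}$ multiplies the total mass by $\gamma$ and shifts $h$ by $2\omega$. Therefore

$$
X\chi(c_1,c_2)=-\gamma(\tau'c_1)(\tau'c_2)\,\chi(\gamma c_1,c_2)=(Y\chi)(\gamma c_1,c_2).
$$

Take $\int g\Delta=\int\psi\,[Xg(c_1,c_2)-(Yg)(\gamma c_1,c_2)]$, with $\psi$ supported near the identity. For the relative impact $g=C_{21}/C_{11}$, we have $Yg=0$ and $Xg=\det C/C_{11}^2>0$. Its mean therefore changes.

(ii) Let $y_t=\mu_t+v_t^{1/2}e^{\omega h_t}z_t$ be scalar, with $v_t>0$, and write $\rho=\rho_1$. Then

$$
\chi(v,\mu)=E\exp\sum_t\big(\mathrm i\tau_t\mu_t-\tfrac12\tau_t^2v_te^{2\omega h_t}\big).
$$

Multiply the minimal integer polynomial of $\rho$ by its reversal. The coefficients $\delta_1,\dots,\delta_m$ of the product satisfy $\delta_1\delta_m\ne0$ and $\sum_s\delta_s\rho^{s}=\sum_s\delta_s\rho^{-s}=0$. Consequently,

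$$
\gamma_t=\exp\Big(4\omega^2\sum_s\delta_s\rho^{|t-s|}\Big)
$$

equals one for all $t$ outside $\{1,\dots,m\}$. Let $\delta^\pm$ be the positive and negative parts of $\delta$, and put $D_\pm=\prod_s\partial_{v_s}^{\delta_s^\pm}\partial_{\mu_s}^{2\delta_s^\mp}$.

Up to a positive constant, $D_\pm$ multiplies the integrand of $\chi$ by $\prod_s(-\tau_s^2)^{|\delta_s|}$ and by $\exp(2\omega\sum_s\delta_s^\pm h_s)$. The last factor shifts $h_t$ by $2\omega\sum_s\delta_s^\pm\rho^{|t-s|}$. Hence, for a constant $\kappa>0$ and with coordinatewise multiplication by $\gamma$,

$$
D_+\chi(v,\mu)=\kappa\,(D_-\chi)(\gamma v,\mu).
$$

This identity involves only the coefficients of the block $\{1,\dots,m\}$. Take $\int g\Delta=\int\psi\,[D_+g(v,\mu)-\kappa(D_-g)(\gamma v,\mu)]$.

Partition time by a stationary renewal process into blocks of length $1$ or $m$, each with probability one half. Draw the coefficients independently across blocks, and perturb the density of the long blocks. The position within the current block is an irreducible aperiodic finite Markov chain, so Assumption 3 holds.

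Consider $g=\prod_sv_s^{\delta_s^+}\mu_s^{2\delta_s^-}$. Up to a known positive factor, $Eg$ is the coefficient of $\prod_s\lambda_s^{2\delta_s^+}$ in $E\prod_s(y_s^\lambda)^{2|\delta_s|}$. For a long block that coincides with $\{1,\dots,m\}$, $D_+g$ is a positive constant and $D_-g=0$. Every other long block has an end date outside this set. Both operators differentiate at that date, so that block's perturbation does not affect $Eg$. Thus $Eg$ changes, and so does the law of some $y^\lambda$.

(iii) Let $y_t=C_tu_t$ with $C_t=B_t^{-1}$, and let $D=\partial_{C_{13}}\partial_{C_{32}}-\partial_{C_{12}}\partial_{C_{33}}$. This operator annihilates $\exp(\mathrm i\tau'Cu)$ for all $\tau$ and $u$. Take $\int g\Delta=\int\psi\,Dg$, with $\psi$ supported near the identity. For $C=I+F$,

$$
g=\frac{B_{12}}{B_{11}}=-F_{12}+\sum_iF_{1i}F_{i2}-F_{11}F_{12}+O(|F|^3).
$$

So $Dg=1$ at the identity, and the mean of $g$ changes. ∎

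The scaling identity behind (i) and (ii) also underlies the moment indeterminacy of the log-normal law (Heyde, 1963). The operator in (iii) is the ultrahyperbolic operator of John (1938). Masten (2018) shows that joint laws of random coefficients are likewise not identified when instruments are observed.

## 6 Conclusions

Identification via heteroskedasticity does not require constant or slowly moving coefficients. Persistent stochastic volatility that is independent of the coefficients identifies the law of each shock's impact effects. For all but countably many persistence values, it identifies the distribution of the entire impulse response and the set of exclusion restrictions that a policy rule visits.

These results concern distributions, and they do not recover the coefficients realized at a given date. The proof relies on the Gaussian autoregressive form of log-volatility and on moments of arbitrarily high order. We obtain consistency but no rate of convergence, and estimation without further structure may be imprecise. Unbounded random-walk coefficients, correlated volatilities, and the regime-dependent volatility of log-volatility in Camehl and Woźniak (2023) lie outside our assumptions.

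## Appendix. Proof of Lemma 1

Constants may depend on the structure, on $f$ and on $\lambda_1,\dots,\lambda_{j-1}$, but not on $k$ or $l$. We write $z$ for a standard normal variable.

### Weights and normalization

Let $\Theta=\max_r\|\theta_j(r,0)\|_\infty$. The maximum is attained and positive by Assumption 2. Geometric decay and $\|\cdot\|_k\to\|\cdot\|_\infty$ give

$$
\sum_rE|\theta_j(r,0)|^k=\Theta^ke^{o(k)}.
$$

Choose $r_0$ such that $Lq^re^{d\omega^2}\le\Theta/2$ for all $r>r_0$. Then $\sum_{r>r_0}w_r(k)\to0$, which proves the first claim of the lemma.

Put $Z_k=\|z\|_{k+1}$. Since $Z_k/\|z\|_k\to1$,

$$
M_k:=e^{k^2\omega^2/2}\,E|z|^k\sum_rE|\theta_j(r,0)|^k=e^{k^2\omega^2/2}(Z_k\Theta)^ke^{o(k)}. \tag{7}
$$

We show that

$$
M_k^{-1}E[f\,|x_l|^k]\to\sum_rw_r\Phi_f(a\rho^{-r}). \tag{8}
$$

The case $f=1$ gives $E|x_l|^k\sim M_k$. Both remaining claims then follow, because $\log Z_k=O(\log k)$.

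### Expansion

Write

$$
x_t=\bar x_t+\sum_{n=j}^K\sum_{s\le t}e^{\omega_nh_{n.s}}\theta_n(t,s)z_{n.s},
$$

where $\bar x_t$ collects $\mu_t$ and all shocks with deterministic volatility. Expanding each of the $d$ factors of $f$ gives $f=\sum_\gamma e^{U_\gamma}F_\gamma$. Here $U_\gamma$ is a sum of at most $d$ variables $\omega_nh_{n.s}$ with $j\le n\le K$ and $s\le0$. The variable $F_\gamma$ depends only on $(\vartheta_t,z_t)_{t\le0}$. By Hölder's inequality and Assumption 2,

$$
\sum_\gamma\|F_\gamma\|_{k+1}\le Ck^{d},\qquad \sum_\gamma\big\|E[F_\gamma\mid\vartheta]\big\|_\infty<\infty. \tag{9}
$$

Similarly, write $x_l=\sum_be^{g_b}\eta_b$. The index $b$ is either $0$ or a pair $(n,r)$ with $j\le n\le K$ and $r\ge0$, and

$$
g_0=0,\qquad\eta_0=\bar x_l,\qquad g_{(n,r)}=\omega_nh_{n.l-r},\qquad \eta_{(n,r)}=\theta_n(l,l-r)z_{n.l-r}.
$$

As $k$ is even, $|x_l|^k=(x_l'x_l)^{k/2}=\sum_\beta e^{V_\beta}H_\beta$. The sum is over $k$-tuples $\beta$ of indices, with $V_\beta=\sum_ig_{\beta_i}$ and $|H_\beta|\le\prod_i|\eta_{\beta_i}|$. Since $h$ is Gaussian and independent of $(\vartheta,z)$,

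$$
E[f\,|x_l|^k]=\sum_{\gamma,\beta}\exp\big(\tfrac12\operatorname{Var}U_\gamma+\operatorname{Cov}(U_\gamma,V_\beta)+\tfrac12\operatorname{Var}V_\beta\big)\,E[F_\gamma H_\beta]. \tag{10}
$$

The bounds below show that this series converges absolutely.

### Bounds on the terms

Let $\kappa(\beta)=k-\max_r\#\{i:\beta_i=(j,r)\}$. It is zero exactly when all $k$ factors come from shock $j$ at a single date.

With $\omega_{K+1}=0$, let $2c=\min\{\omega^2(1-\rho),\ \omega^2-\omega_{j+1}^2\}>0$. The covariance of $g_b$ and $g_{b'}$ equals $\omega^2$ if $b=b'=(j,r)$ for some $r$. Otherwise it is at most $\omega^2-2c$. At most $k(k-\kappa(\beta))$ ordered pairs of positions in $\beta$ are of the first kind. Hence

$$
\tfrac12\operatorname{Var}V_\beta\le k^2\omega^2/2-ck\,\kappa(\beta).
$$

We have $\|\eta_b\|_{k+1}\le Z_kL_b$, where $L_0$ is a constant, $L_{(j,r)}=\min(\Theta,Lq^r)$, and $L_{(n,r)}=Lq^r$ for $n>j$. With $\bar\rho=\max_{n\le K}\rho_n$, we also have $\operatorname{Cov}(U_\gamma,g_{(n,r)})\le d\omega^2\bar\rho^{\,(l-r)^+}$. Define

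$$
\Lambda_0=L_0,\qquad \Lambda_{(n,r)}=L_{(n,r)}\exp\big(d\omega^2\bar\rho^{\,(l-r)^+}\big),\qquad \Theta_l=\max\big\{\Theta,\ \sup_r\Lambda_{(j,r)}\big\}.
$$

Then $\sum_b\Lambda_b\le C$. Treating $r\le l/2$ and $r>l/2$ separately shows that $\Theta_l\to\Theta$.

By Hölder's inequality with $k+1$ equal exponents, by (9), and by $\operatorname{Var}U_\gamma\le d^2\omega^2$, the absolute values of the terms of (10) with a given $\beta$ sum to at most

$$
Ck^d\,e^{k^2\omega^2/2}\,Z_k^k\;e^{-ck\kappa(\beta)}\prod_i\Lambda_{\beta_i}. \tag{11}
$$

### Negligible terms

Consider the tuples with $\kappa(\beta)=\kappa$. If $1\le\kappa<k$, choose the most frequent index $(j,r)$, the positions of the other $\kappa$ entries, and those entries. This gives

$$
\sum_{\beta:\,\kappa(\beta)=\kappa}\ \prod_i\Lambda_{\beta_i}\le\binom k\kappa C^\kappa\sum_r\Lambda_{(j,r)}^{k-\kappa}\le k^\kappa C^{\kappa+1}\Theta_l^{\,k-\kappa-1}.
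$$

If $\kappa=k$, the sum is at most $C^k$. Since $\Theta_l\ge\Theta>0$, both bounds are at most $C_1\Theta_l^k(C_1k)^\kappa$ for a constant $C_1$. By (7) and (11), all terms with $\kappa(\beta)\ge1$ together contribute at most

$$
M_k\,e^{o(k)}\sum_{\kappa\ge1}\big(C_1ke^{-ck}\big)^\kappa=o(M_k).
$$

The remaining tuples repeat a single index $(j,r)$. For $r>r_0$ we have $\Lambda_{(j,r)}\le\Theta/2$. By (11), these tuples contribute at most $M_ke^{o(k)}2^{-k}=o(M_k)$.

### Leading terms

Fix $r\le r_0$ and take $l>r_0$. Let $\alpha_s(\gamma)$ count the factors that $\gamma$ assigns to shock $j$ at date $s$. For the tuple $\beta$ that repeats $(j,r)$, we have $\operatorname{Var}V_\beta=k^2\omega^2$, $H_\beta=|\theta_j(l,l-r)|^k|z_{j.l-r}|^k$, and

$$
\operatorname{Cov}(U_\gamma,V_\beta)=k\omega^2\rho^{\,l-r}e(\alpha(\gamma))\to a\rho^{-r}e(\alpha(\gamma)).
$$

These covariances are bounded uniformly in $\gamma$ and $k$. The variable $z_{j.l-r}$ is independent of $(F_\gamma,\vartheta)$, and $E[F_\gamma\mid\vartheta]$ is a bounded function of $(\vartheta_t)_{t\le0}$. Assumption 3 therefore gives

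$$
E[F_\gamma H_\beta]=E|z|^k\;E|\theta_j(r,0)|^k\;\big(EF_\gamma+o(1)\big).
$$

By (9) and dominated convergence, the contribution of this tuple to (10), divided by $M_k$, tends to

$$
w_r\sum_\gamma e^{\operatorname{Var}U_\gamma/2}\,EF_\gamma\;e^{a\rho^{-r}e(\alpha(\gamma))}.
$$

The processes $h_n$ are independent, so grouping the $\gamma$ by $\alpha(\gamma)$ turns this into

$$
w_r\sum_\alpha m_f(\alpha)\Gamma(\alpha)\,e^{a\rho^{-r}e(\alpha)}=w_r\Phi_f(a\rho^{-r}).
$$

Summing over $r\le r_0$ proves (8). ∎
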